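\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}

\def\Aut{{\rm Aut}}
\def\Hom{{\rm Hom}}
\def\dist{{\rm dist}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\M{\mathcal{M}}
\def\J{\mathcal{J}}
\def\K{\mathcal{K}}

\begin{document}

\title[Transitive graphs of polynomial growth]{Transitive graphs of polynomial growth are finitely determined and periodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a connected, locally finite, quasi-transitive graph of polynomial growth is determined up to isomorphism by its degree of growth and its balls of a single finite radius. It follows that, for all $d$ and $q$, the $d$-dimensional grid has only finitely many symmetrical extensions with blocks of size $q$. This answers a question of Trofimov. We also show that every vertex transitive graph of polynomial growth has a vertex transitive group of automorphisms which is finitely generated and virtually nilpotent, with finite vertex stabilizers.
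\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and main results}
This subsection describes the problems and our answers to them. The definitions are collected in Section \ref{notation}.

Our subject is the class of connected, locally finite, vertex transitive graphs of polynomial growth. Building on Gromov's theorem \cite{Gromov}, Trofimov \cite{T1} showed that such a graph $X$ has an invariant partition into finite blocks, on which $\Aut(X)$ induces a finitely generated, virtually nilpotent group with finite stabilizers. This describes the quotient graph, but not the way in which edges run between the blocks. The kernel of the action on blocks can be uncountable, and the theorem does not say that the pattern of edges repeats, or that finitely much information determines it.

A \emph{symmetrical $q$-extension} of a graph $Y$ is a graph $X$ with a partition $\sigma$ into blocks of size $q$, such that $X/\sigma\cong Y$ and $\sigma$ is preserved by a vertex transitive group of automorphisms of $X$. Trofimov asked whether the grid $\Z^d$ has only finitely many symmetrical $q$-extensions for all $d$ and $q$ (see \cite{T2,NT}). He proved this for $q=2$ in \cite{T3}. Neganova and Trofimov \cite{NT} settled several further cases, and showed that finiteness can fail for other locally finite graphs $Y$.

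Two other lines of work meet the same difficulty. Seifter and Trofimov \cite{SeT} proved that a quasi-transitive graph of quadratic growth admits an action of $\Z^2$ with finitely many orbits, which raises the question of a nilpotent analogue in higher degree. Benjamini and Ellis \cite{BE} proved that a graph whose large balls look like those of $\Z^d$ is covered by $\Z^d$. De la Salle and Tessera \cite{ST} extended this \emph{local-to-global rigidity} to Cayley graphs of torsion-free virtually nilpotent groups, where the automorphism group is discrete. They also showed that it fails for some Cayley graphs of finitely presented groups.

To our knowledge, none of these three matters has been settled for polynomial growth in general. We settle all of them.

\begin{theorem}\label{A}
Let $X$ be a quasi-transitive graph of polynomial growth. There is a natural number $R$ such that every graph $Y$ which is $R$-locally $X$ is a quotient $X/\Delta$, with $\Delta\leq\Aut(X)$ torsion-free and acting freely. If $Y$ also has the same degree of growth as $X$, then $Y\cong X$.
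\end{theorem}

In particular there are only countably many such graphs $X$. For vertex transitive graphs we obtain a uniform statement, in the spirit of Bieberbach's finiteness theorem for crystallographic groups.

\begin{theorem}\label{B}
Let $C,d$ be natural numbers. There are a natural number $n_0$ and finitely many vertex transitive graphs $X_1,\ldots,X_m$, each of degree of growth at most $d$, with the following property. If $Y$ is a finite or infinite vertex transitive graph with $|B(y,n)|\leq Cn^d$ for $1\leq n\leq n_0$, then $Y$ is a quotient of some $X_j$ by a torsion-free group acting freely. If also $Y$ has degree of growth $d$, then $Y\cong X_j$.
\end{theorem}

\begin{corollary}\label{C}
A vertex transitive graph of polynomial growth, and in particular the grid $\Z^d$, has only finitely many symmetrical $q$-extensions for each $q$, up to isomorphisms respecting the partitions.
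\end{corollary}

These three results are proved in Section \ref{structure}. In Section \ref{constructions} we construct discrete groups of automorphisms.

\begin{theorem}\label{D}
Let $X$ be a graph of polynomial growth, let $G$ be a closed subgroup of $\Aut(X)$ with finitely many orbits, and let $r\geq0$. Then $G$ has a finitely generated, virtually nilpotent subgroup $L$ with finite vertex stabilizers such that, on any ball of radius $r$, each element of $G$ agrees with some element of $L$.
\end{theorem}

So $L$ has the same orbits as $G$, and a torsion-free nilpotent subgroup of finite index in $L$ acts freely on $X$ with finitely many orbits. This extends the result of \cite{SeT} to every degree. It may be compared with the existence theorem for uniform tree lattices in \cite{BK}.

The idea behind Theorem \ref{A} comes from Amato and Evans \cite[Section 2.3]{AE}, who study self-similar digraphs which map onto a tree with finite fibres. They observe that the permutations of a fibre which extend to depth $n$ form a descending chain of finite groups. Once this chain has become constant, a partial isomorphism can be corrected to one which extends further, and self-similarity makes one depth suffice everywhere. Over a tree the corrections in different branches are independent. Our quotient graphs have cycles, so corrections made along different routes must agree. The new work is to arrange this (Propositions \ref{lattice} and \ref{patch}).

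Some other ingredients are also borrowed. The developing argument in Theorem \ref{cover} is of the kind used in \cite{ST}. Treating the kernel as a group shift, and studying its abelian sections through their dual modules, follows Kitchens and Schmidt \cite{KS}.

We obtain no bounds for the numbers $n_0$ and $m$ in Theorem \ref{B}, and it would be interesting to have some.

\subsection{Notation and Terminology}\label{notation}
Graphs are connected and locally finite, without loops or multiple edges. We allow the ordered pairs of adjacent vertices to be coloured from a fixed finite set, and all isomorphisms and coverings preserve colours. Thus the results include digraphs. We use the same letter for a graph and its vertex set, and maps act on the left.

The ball $B(x,n)$ is the subgraph induced on the vertices at distance at most $n$ from $x$. Isomorphisms of balls take centre to centre. An isomorphism $\theta:B(x,n)\to B(y,n)$ restricts to an isomorphism $B(z,s)\to B(\theta z,s)$ whenever $\dist(x,z)+s\leq n$. We say that $Y$ is \emph{$R$-locally $X$} if each ball of radius $R$ in $Y$ is isomorphic to one in $X$. The \emph{degree of growth} of $X$ is the least integer $d\geq0$ with $|B(x,n)|=O(n^d)$, and $X$ has \emph{polynomial growth} if there is such a $d$. We write $Y=X/\Delta$ when there is a covering $X\to Y$ whose fibres are the orbits of $\Delta$.

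A graph is \emph{quasi-transitive} if its automorphism group has finitely many orbits on vertices. For $G\leq\Aut(X)$ and $D\subseteq X$, the pointwise stabilizer of $D$ is $G_{(D)}$. These subgroups, for finite $D$, form a base of neighbourhoods of the identity in $G$. A closed subgroup of $\Aut(X)$ is compact if and only if it has a finite orbit, and then all its orbits are finite.

When a group $\Lambda$ acts on a set, a point is \emph{periodic} if it is fixed by a subgroup of finite index in $\Lambda$.

\section{The structure of graphs of polynomial growth}\label{structure}

\subsection{Preliminaries}
We consider a graph $X$ and groups $W\leq G$ satisfying the following conditions.
\begin{enumerate}
\item[\textbf{H0}] $G$ is a closed subgroup of $\Aut(X)$ with finitely many orbits.
\item[\textbf{H1}] $W$ is a compact open normal subgroup of $G$.
\item[\textbf{H2}] $\Gamma=G/W$ is virtually polycyclic.
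\end{enumerate}

\begin{lemma}\label{trofimov}
If $X$ has polynomial growth and $G$ satisfies H0, then there is $W$ satisfying H1 with $G/W$ finitely generated and virtually nilpotent. In particular, H2 holds.
\end{lemma}

\begin{proof}
Take a $G$-orbit, and $c$ such that every vertex is within distance $c$ of it. Joining points of the orbit at distance at most $2c+1$ gives a vertex transitive graph $X'$ of polynomial growth. Apply the theorem of \cite{T1} quoted in the introduction to $X'$. The kernel $W'$ of the action of $\Aut(X')$ on blocks is open, because the induced group has finite stabilizers. Let $W$ be the preimage of $W'$ in $G$. It is open, normal and has a finite orbit, and $G/W$ embeds in $\Aut(X')/W'$.
\end{proof}

We use the following known facts about a virtually polycyclic group $\Lambda$ and a prime $p$.
\begin{enumerate}
\item[(a)] Every subgroup of $\Lambda$ is finitely presented and is an intersection of subgroups of finite index. Moreover $\Lambda$ has finitely many conjugacy classes of finite subgroups. See \cite{Segal}.
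\item[(b)] The group algebra $\F_p\Lambda$ is Noetherian (Hall \cite{Hall}).
\item[(c)] In a finitely generated $\F_p\Lambda$-module, the submodules of finite index have zero intersection (Jategaonkar \cite{Jat}, Roseblade \cite{Ros}).
\end{enumerate}
We also need a standard property of finitely presented groups (see \cite{CH}).
\begin{enumerate}
\item[(d)] If such a group acts on a graph with finite stabilizers and finitely many orbits, then for some $k$ the complex obtained by filling all cycles of length at most $k$ is simply connected.
\end{enumerate}

\begin{lemma}\label{separate}
Let a virtually polycyclic group $\Lambda$ act on a set, and let $J$ be a finite subset. There is a normal subgroup $\Lambda'$ of finite index such that distinct points of $J$ lie in distinct $\Lambda'$-orbits.
\end{lemma}

\begin{proof}
For each pair of distinct points $x,\lambda x$ of $J$, use (a) to find a subgroup of finite index containing the stabilizer of $x$ but not $\lambda$. Intersect the normal cores of these subgroups.
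\end{proof}

The next lemma is the stabilization argument of \cite[Section 2.3]{AE}, stated for balls. A version of it is also used in \cite{ST}.

\begin{lemma}\label{stable}
Let $X$ be quasi-transitive. For each $\rho$ there is $\rho^+\geq\rho$ such that every isomorphism $B(x,\rho^+)\to B(x',\rho^+)$ between balls of $X$ agrees on $B(x,\rho)$ with an automorphism of $X$.
\end{lemma}

\begin{proof}
We may take $x,x'$ from a finite set of orbit representatives. For $n\geq\rho$, let $I_n$ be the set of restrictions to $B(x,\rho)$ of isomorphisms $B(x,n)\to B(x',n)$. These finite sets decrease, so are eventually constant. By K\"onig's Lemma, a map lying in all of them extends to an automorphism.
\end{proof}

\subsection{Structure theory}
In this subsection and the next we assume H0, H1 and H2. We first cut $W$ into finitely many pieces of a simple kind.

\begin{definition}\rm
Let a group $H$ act by continuous automorphisms on a profinite group $A$. We call $A$ an \emph{$H$-layer} if there are a finite simple group $S$ and an $H$-invariant family $\M$ of open normal subgroups of $A$ such that $A/M\cong S$ for all $M\in\M$, the intersection of $\M$ is trivial, and $H$ has finitely many orbits on $\M$.
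\end{definition}

Suppose $S$ has prime order $p$. Then $A=Q^*=\Hom(Q,\F_p)$, where $Q$ is the space of continuous homomorphisms $A\to\F_p$. The homomorphisms with kernel in $\M$ separate points and so span $Q$. Hence $Q$ is a finitely generated $\F_pH$-module.

Suppose $S$ is non-abelian. Then $A$ maps onto the product of any finitely many of the quotients $A/M$. By compactness, $A=\prod_{M\in\M}A/M$.

\begin{lemma}\label{series}
There is a series $W=W_0>W_1>\cdots>W_\ell=1$ of closed normal subgroups of $G$ such that each $W_i/W_{i+1}$ is an $H$-layer under conjugation, for every $H\leq G$ with $|G:HW|$ finite.
\end{lemma}

\begin{proof}
Let $N$ be the pointwise stabilizer in $W$ of a finite $W$-invariant set which meets every $G$-orbit. It is open and normal in $W$, and it contains no non-trivial normal subgroup of $G$.

Given $W_i\neq1$, we can therefore choose a maximal proper normal subgroup $M_i$ of $W_i$ containing $W_i\cap N$. Let $W_{i+1}$ be the intersection of the $G$-conjugates of $M_i$. Then
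\[|W_{i+1}:W_{i+1}\cap N|\leq|M_i:W_i\cap N|<|W_i:W_i\cap N|,\]
so the process terminates. Since $[N,W_i]\leq N\cap W_i\leq M_i$, the group $N$ normalizes $M_i$. As $H\backslash G/N$ is finite, $H$ has finitely many orbits on the conjugates of $M_i$. Their images in $W_i/W_{i+1}$ form the required family.
\end{proof}

\begin{lemma}\label{layers}
Let $\Lambda$ be virtually polycyclic.
\begin{enumerate}
\item Suppose $A$ is normal in a group $E$, is an $E$-layer under conjugation, and $E/A=\Lambda$. Then $A$ has a complement in some subgroup $E'\geq A$ of finite index in $E$.
\item Suppose $A$ is a $\Lambda$-layer and $c:\Lambda\to A$ satisfies $c(\lambda\mu)=c(\lambda)\,\lambda(c(\mu))$. Then there is $a\in A$ with $c(\lambda)=a\,\lambda(a)^{-1}$ for all $\lambda$ in a subgroup of finite index.
\item The periodic elements of a $\Lambda$-layer are dense.
\end{enumerate}
\end{lemma}

\begin{proof}
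\emph{The abelian case.} Write $A=Q^*$, with $Q$ a finitely generated $\F_p\Lambda$-module. An element of $Q^*$ is periodic if and only if it vanishes on a submodule of finite index. By (c) such elements separate the points of $Q$, which gives (3).

Let $H^j_\infty(A)$ be the direct limit, under restriction, of the cohomology groups $H^j(\Lambda',A)$ over subgroups $\Lambda'$ of finite index. Statements (2) and (1) follow once we show that $H^j_\infty(A)=0$ for $j=1,2$.

Write $Q=\Phi/Q_1$ with $\Phi$ free of finite rank. By (b), $Q_1$ is finitely generated. For each $\Lambda'$, the module $\Phi^*$ is coinduced from the trivial subgroup, so has no cohomology in positive degrees. From $0\to Q^*\to\Phi^*\to Q_1^*\to0$ we get an exact sequence
\[H^0_\infty(\Phi^*)\to H^0_\infty(Q_1^*)\to H^1_\infty(Q^*)\to0\]
and an isomorphism $H^2_\infty(Q^*)\cong H^1_\infty(Q_1^*)$.

Let $f\in Q_1^*$ vanish on a submodule $Q_2$ of finite index in $Q_1$. By (c), applied to $\Phi/Q_2$, there is a submodule $\Phi'$ of finite index in $\Phi$ with $\Phi'\cap Q_1=Q_2$. So $f$ extends to a functional on $\Phi$ vanishing on $\Phi'$, and the first map in the sequence is onto. Thus $H^1_\infty(Q^*)=0$ for every finitely generated $Q$. Applying this to $Q_1$ gives $H^2_\infty(Q^*)=0$.

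\emph{The non-abelian case.} For (2), let $\Lambda$ act on the disjoint union of the finite sets $A/M$, for $M\in\M$, by
\[\lambda*(aM)=c(\lambda)\lambda(a)\lambda(M).\]
An element of $A$ is a choice of one point in each of these fibres. Let $\J\subseteq\M$ be finite and meet every $\Lambda$-orbit, and apply Lemma \ref{separate} to the union of the fibres over $\J$. The members of $\J$ lie in distinct $\Lambda'$-orbits. An element of $\Lambda'$ which fixes $M$ fixes its fibre pointwise: this holds for $M\in\J$, and so for all $M$ by normality. Hence any choice of points over $\J$ extends to a $\Lambda'$-invariant choice $a\in A$. Invariance says that $c(\lambda)\lambda(a)=a$, which is (2). Taking $c=1$ and varying $\J$ gives (3).

For (1), let $E_M$ be the normalizer of $M$ in $E$, and let $C_M$ be the kernel of its action on $A/M$. Then $|E_M:C_M|$ is finite and $A\cap C_M=M$. Apply Lemma \ref{separate} to the finite subsets $E_M/AC_M$ of the $\Lambda$-sets $E/AC_M$, for one $M$ in each $E$-orbit. This gives a normal subgroup $E'\geq A$ of finite index with $E'\cap E_M=A(E'\cap C_M)$ for these $M$, and hence for all $M\in\M$.

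Let $\Omega$ be the disjoint union of the $E'$-sets $E'/(E'\cap C_M)$, for one $M$ in each $E'$-orbit. It maps equivariantly onto $\M$, and the fibre over any $M\in\M$ is a single $A$-orbit with stabilizer $M$. So $A$ acts regularly on the set of sections of $\Omega\to\M$. The stabilizer in $E'$ of a section is a complement to $A$.
\end{proof}

\begin{proposition}\label{lattice}
There is $\Lambda\leq G$ with $\Lambda\cap W=1$ and $|G:\Lambda W|$ finite. It is virtually polycyclic, and acts on $X$ with finite stabilizers and finitely many orbits.
\end{proposition}

\begin{proof}
Put $H_0=G$. Suppose $H_i\cap W=W_i$ and $|G:H_iW|$ is finite. Apply Lemma \ref{layers}(1) to $E=H_i/W_{i+1}$ and $A=W_i/W_{i+1}$, and let $H_{i+1}$ be the preimage of the complement. Then $H_{i+1}\cap W=W_{i+1}$ and $|G:H_{i+1}W|$ is finite. Take $\Lambda=H_\ell$, which embeds in $\Gamma$.

As $W$ is open, $\Lambda$ is discrete, so its vertex stabilizers are finite. It has finitely many orbits because $\Lambda W$ does and the $W$-orbits are finite.
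\end{proof}

\subsection{Patching}
Fix $\Lambda$ as in Proposition \ref{lattice}, with the word length $|\cdot|$ given by a finite symmetric generating set. The distance between $\lambda$ and $\mu$ is $|\lambda^{-1}\mu|$, and $\Sigma(\lambda,n)$ denotes the ball of radius $n$ about $\lambda$ in $\Lambda$.

\begin{definition}\rm
Let $\Lambda$ act by continuous automorphisms on a profinite group $A$. Let $U$ be an open normal subgroup of $A$ and let $r\geq1$.
\begin{enumerate}
\item A \emph{$(U,r)$-cocycle} is a family of elements $a_{\lambda\mu}\in A$, indexed by the pairs with $|\lambda^{-1}\mu|\leq r$, such that
\[a_{\lambda\mu}a_{\mu\nu}\equiv a_{\lambda\nu}\pmod{\lambda(U)}\]
whenever all three terms are defined.
\item We say that $A$ has the \emph{patching property} if for all $(U,r)$ there is $(U',r')$, with $U'\leq U$ and $r'\geq r$, such that for every $(U',r')$-cocycle there are $b_\lambda\in A$ with
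\[a_{\lambda\mu}\equiv b_\lambda b_\mu^{-1}\pmod{\lambda(U)}\quad\text{whenever }|\lambda^{-1}\mu|\leq r.\]
\end{enumerate}
\end{definition}

In (2) we are free to make $U'$ smaller and $r'$ larger. In the application, the $a_{\lambda\mu}$ will be the discrepancies between partial isomorphisms and the $b_\lambda$ will be the corrections.

\begin{lemma}\label{abelianpatch}
An abelian $\Lambda$-layer has the patching property.
\end{lemma}

\begin{proof}
Write $A=Q^*$. By (b), $Q$ has a resolution by free modules $\Phi_j$ of finite rank $k_j$. Dualizing gives an exact sequence
\[0\to A\to\Phi_0^*\xrightarrow{\ \partial_1\ }\Phi_1^*\xrightarrow{\ \partial_2\ }\Phi_2^*.\]
Regard $\Phi_j^*$ as the space of functions $\Lambda\to\F_p^{k_j}$, with $\Lambda$ acting by left translation. There is $t$ such that, for $j=1,2$, the value of $\partial_je$ at $\nu$ depends only on the values of $e$ on $\Sigma(\nu,t)$. Let $U_n$ consist of the elements of $A$ vanishing on $\Sigma(1,n)$. It suffices to treat the pairs $(U_r,r)$.

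For each $n$, consider the restrictions to $\Sigma(1,2r)$ of those $e\in\Phi_0^*$ with $\partial_1e=0$ on $\Sigma(1,n)$. These form a descending chain of finite groups. As in Lemma \ref{stable}, there is $n\geq\max(2r,t)$ for which each such restriction extends to an element of $A$. By translation, the same $n$ works about every point of $\Lambda$.

Put $r'=n+t$ and let $(a_{\lambda\mu})$ be a $(U_{r'},r')$-cocycle. Define $e_\lambda(\nu)=a_{\lambda\nu}(\nu)$ for $\nu\in\Sigma(\lambda,r')$, and $e_\lambda(\nu)=0$ otherwise. If $|\lambda^{-1}\mu|\leq r'$, the cocycle identity gives
\begin{equation}\label{difference}
e_\lambda-e_\mu=a_{\lambda\mu}\quad\text{on }\Sigma(\lambda,r')\cap\Sigma(\mu,r').
\end{equation}
Let $f(\mu)=(\partial_1e_\mu)(\mu)$. Since $\partial_1a_{\lambda\mu}=0$, equation \eqref{difference} shows that $f=\partial_1e_\lambda$ on $\Sigma(\lambda,n)$. As $n\geq t$, it follows that $(\partial_2f)(\lambda)=0$ for every $\lambda$. By exactness, $f=\partial_1e$ for some $e$.

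Now $\partial_1(e_\lambda-e)$ vanishes on $\Sigma(\lambda,n)$, so $e_\lambda-e$ agrees on $\Sigma(\lambda,2r)$ with some $b_\lambda\in A$. If $|\lambda^{-1}\mu|\leq r$, then \eqref{difference} gives $b_\lambda-b_\mu=a_{\lambda\mu}$ on $\Sigma(\lambda,r)$.
\end{proof}

\begin{lemma}\label{simplepatch}
A non-abelian $\Lambda$-layer has the patching property.
\end{lemma}

\begin{proof}
Write $a(M)$ for the coordinate of $a\in A$ in $A/M$. We may suppose that $U$ is the intersection of a finite set $\J\subseteq\M$ meeting every orbit. Put $\J'=\bigcup_{|\lambda|\leq r}\lambda\J$, and let $U'$ be the intersection of $\J'$.

For $M\in\M$ let $Z_M=\{\lambda:M\in\lambda\J'\}$. The stabilizer of $M$ in $\Lambda$ acts freely on $Z_M$ with finitely many orbits, and is finitely presented by (a). So for some $r_1\geq r$, joining points at distance at most $r_1$ makes $Z_M$ a connected graph. Let $k\geq3$ be as in (d) for this graph. Since $Z_{\lambda(M)}=\lambda Z_M$, we can use the same $r_1$ and $k$ for all $M$. Put $r'=kr_1$.

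Take a $(U',r')$-cocycle. Whenever $\lambda,\mu,\nu\in Z_M$ are pairwise within distance $r'$, we have $a_{\lambda\mu}(M)a_{\mu\nu}(M)=a_{\lambda\nu}(M)$. So the product of the labels $a_{\lambda\mu}(M)$ around a closed walk in $Z_M$ is trivial when the walk has length at most $k$. By the choice of $k$, it is always trivial. For $\lambda\in Z_M$, let $b_\lambda(M)$ be the product along a walk from $\lambda$ to a base point of $Z_M$. For other $\lambda$, let $b_\lambda(M)=1$. This defines $b_\lambda\in A$.

If $M\in\lambda\J$ and $|\lambda^{-1}\mu|\leq r$, then $\lambda,\mu\in Z_M$, and so $a_{\lambda\mu}(M)=b_\lambda(M)b_\mu(M)^{-1}$.
\end{proof}

\begin{proposition}\label{patch}
With $\Lambda$ acting by conjugation, $W$ has the patching property.
\end{proposition}

\begin{proof}
By Lemmas \ref{series}, \ref{abelianpatch} and \ref{simplepatch}, it is enough to show that the property passes to extensions. So let $V$ be a closed, normal, $\Lambda$-invariant subgroup of $A$, and suppose that $V$ and $A/V$ have it.

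Given $(U,r)$, apply the property in $V$ to $(U\cap V,r)$, obtaining $(U_1,r_1)$. Choose $U_2\leq U$, open and normal in $A$, with $U_2\cap V\leq U_1$. Put $U_3=\bigcap_{|\lambda|\leq r_1}\lambda(U_2)$. Apply the property in $A/V$ to $(U_3V/V,r_1)$, obtaining $(U_4/V,r')$, and let $U'=U_3\cap U_4$.

For a $(U',r')$-cocycle $(a_{\lambda\mu})$ there are then $b_\lambda\in A$ and $v_{\lambda\mu}\in V$ with
\[b_\lambda^{-1}a_{\lambda\mu}b_\mu\equiv v_{\lambda\mu}\pmod{\lambda(U_3)}\quad\text{for }|\lambda^{-1}\mu|\leq r_1.\]
For such pairs $\mu(U_3)\leq\lambda(U_2)$. So the $v_{\lambda\mu}$ satisfy the cocycle identity modulo $\lambda(U_2)\cap V$, and form a $(U_1,r_1)$-cocycle in $V$. Hence there are $c_\lambda\in V$ with $v_{\lambda\mu}\equiv c_\lambda c_\mu^{-1}$ modulo $\lambda(U)$ for $|\lambda^{-1}\mu|\leq r$. The elements $b_\lambda c_\lambda$ are the corrections we need.
\end{proof}

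\subsection{Counting isomorphism types}
The results on finite determination all come from the following.

\begin{theorem}\label{cover}
Suppose H0, H1 and H2 hold with $G=\Aut(X)$. For each $r\geq1$ there is $R$ such that, whenever $Y$ is $R$-locally $X$, there is a map $\varphi:X\to Y$ taking every ball $B(x,r)$ isomorphically onto $B(\varphi x,r)$.
\end{theorem}

\begin{corollary}\label{quotient}
Under the same hypotheses there is $R$ such that every graph which is $R$-locally $X$ is of the form $X/\Delta$, with $\Delta$ torsion-free and acting freely.
\end{corollary}

\begin{proof}[Proof of Corollary]
Let $k$ be as in (d) for the action of $\Lambda$ on $X$. By (a) there are $g_1,\ldots,g_s\in G$ such that every element of finite order in $G$ is conjugate into one of the compact sets $g_jW$. So there is $r_0$ such that every such element moves some vertex a distance at most $r_0$.

Apply the theorem with $r=\max(k,r_0,1)$. As $Y$ is connected, $\varphi$ is a covering. It extends to a covering of the complexes obtained by filling the cycles of length at most $k$, and this is a universal covering. So the fibres of $\varphi$ are the orbits of the deck group $\Delta\leq\Aut(X)$, which acts freely. A non-identity element of $\Delta$ moves every vertex further than $r$, and therefore has infinite order.
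\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
Fix $o\in X$, and $c$ such that every vertex is within distance $c$ of $\Lambda o$. Choose a finite $W$-invariant set $D\supseteq B(o,r+c)$ with $U=G_{(D)}\leq W$. Then $U$ is open and normal in $W$. Choose $r_1\geq1$ such that $\lambda D\cap\mu D\neq\varnothing$ implies $|\lambda^{-1}\mu|\leq r_1$.

Apply Proposition \ref{patch} to $(U,r_1)$, obtaining $(U',r')$. We may suppose that $r'\geq2$ and that $\Lambda$ is defined by relators of length at most $r'$. Choose a finite $W$-invariant set $D'\supseteq D$ with $G_{(D')}\leq U'$, and then $\rho\geq r+c$ with
\[\lambda D'\subseteq B(o,\rho)\quad\text{whenever }|\lambda|\leq r'.\]
Let $R=\rho+\rho^+$, with $\rho^+$ as in Lemma \ref{stable}, and suppose $Y$ is $R$-locally $X$. By a \emph{frame} we mean an isomorphism from $B(o,R)$ onto a ball of radius $R$ in $Y$.

\medskip
\emph{Claim 1:} Any isomorphism $\theta:B(o,\rho^+)\to B(y,\rho^+)$, with $y\in Y$, agrees on $B(o,\rho)$ with a frame. Frames exist.

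Take an isomorphism $\eta:B(x,R)\to B(y,R)$ with $x\in X$. By Lemma \ref{stable}, $\eta^{-1}\theta$ agrees on $B(o,\rho)$ with some $g\in G$, and $\eta g$ is the required frame. For existence, start from any such $\eta$, choose $\lambda$ with $\dist(x,\lambda o)\leq c$, and apply the first part to the restriction of $\eta\lambda$.

\medskip
For frames $\psi,\psi'$ and $|\lambda|\leq r'$, write $\psi\to_\lambda\psi'$ if $\psi'=\psi\lambda w$ on $D$ for some $w\in W$. As $D$ is $W$-invariant, $\to_1$ is an equivalence relation; denote its classes by $[\psi]$. Given $\psi$ and $\lambda$, Claim 1 provides a frame $\psi'$ with $\psi\to_\lambda\psi'$, and any two such frames are equivalent.

\medskip
\emph{Claim 2:} If $\psi\to_\lambda\psi'$, then $\psi'=\psi\lambda w$ on all of $B(o,\rho)$, for some $w\in W$.

Suppose $\psi'=\psi\lambda w_0$ on $D$. Since $\lambda w_0o\in B(o,\rho)$, the map $\psi^{-1}\psi'$ is an isomorphism $B(o,\rho^+)\to B(\lambda w_0o,\rho^+)$. It agrees on $B(o,\rho)$ with some $g\in G$. Then $g=\lambda w_0$ on $D$, so $g\in\lambda w_0U\subseteq\lambda W$.

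\medskip
\emph{Claim 3:} There are frames $\psi_\lambda$, for $\lambda\in\Lambda$, with $\psi_\lambda\to_{\lambda^{-1}\mu}\psi_\mu$ whenever $|\lambda^{-1}\mu|\leq r'$.

Suppose $\psi\to_\lambda\psi'\to_\mu\psi''$ and $|\lambda\mu|\leq r'$. As $\mu D\subseteq B(o,\rho)$, Claim 2 gives $\psi''=\psi\lambda w\mu w'$ on $D$, with $w,w'\in W$. Since $W$ is normal, $\psi\to_{\lambda\mu}\psi''$. Thus each generator of $\Lambda$ induces a map on the classes of frames. A word of length at most $r'$ representing $\lambda$ takes $[\psi]$ to the class of those $\psi'$ with $\psi\to_\lambda\psi'$. In particular the relators, and the words $ss^{-1}$, act trivially. So $\Lambda$ acts on the classes on the right. Fix a frame $\psi$ and choose $\psi_\lambda\in[\psi]\lambda$.

\medskip
Put $\varphi_\lambda=\psi_\lambda\lambda^{-1}$, an isomorphism from $B(\lambda o,R)$ onto a ball of $Y$. By Claims 2 and 3, for $|\lambda^{-1}\mu|\leq r'$ there is $w_{\lambda\mu}\in W$ with
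\[\varphi_\mu=\varphi_\lambda w_{\lambda\mu}\quad\text{on }B(\mu o,\rho).\]
Suppose $\lambda,\mu,\nu$ are pairwise within distance $r'$. The $W$-invariant set $\lambda D'$ lies in the balls of radius $\rho$ about each of $\lambda o$, $\mu o$ and $\nu o$. On this set,
\[\varphi_\lambda w_{\lambda\nu}=\varphi_\nu=\varphi_\mu w_{\mu\nu}=\varphi_\lambda w_{\lambda\mu}w_{\mu\nu}.\]
As $\varphi_\lambda$ is injective, $(w_{\lambda\mu})$ is a $(U',r')$-cocycle. So there are $b_\lambda\in W$ with $w_{\lambda\mu}b_\mu=b_\lambda$ on $\lambda D$ whenever $|\lambda^{-1}\mu|\leq r_1$.

By the choice of $r_1$, it follows that $\varphi_\mu b_\mu=\varphi_\lambda b_\lambda$ on $\lambda D\cap\mu D$ for all $\lambda,\mu$. The sets $\lambda D$ cover $X$, so these maps combine to give $\varphi:X\to Y$. Each ball $B(x,r)$ lies in some $\lambda D$. Then $b_\lambda x\in B(\lambda o,\rho)$ and $\rho+r\leq R$, so $\varphi_\lambda b_\lambda$ takes $B(x,r)$ isomorphically onto $B(\varphi x,r)$.
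\end{proof}

We can now prove the first three results of the introduction.

\begin{proof}[Proof of Theorem \ref{A}]
The first assertion follows from Lemma \ref{trofimov} and Corollary \ref{quotient}. Suppose $Y=X/\Delta$ and $1\neq\delta\in\Delta$. Let $x\in X$ lie over $y\in Y$, and put $s=\dist(x,\delta x)$. Each vertex of $B(y,n)$ has a preimage $z\in B(x,n)$. The vertices $z,\delta z,\ldots,\delta^nz$ are distinct preimages of it, all in $B(x,(s+1)n)$. So
\[(n+1)\,|B(y,n)|\leq|B(x,(s+1)n)|,\]
and $Y$ has smaller degree of growth than $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\K_n$ be the set of isomorphism types of vertex transitive graphs with $|B(y,j)|\leq Cj^d$ for $1\leq j\leq n$. Topologize $\K_1$ so that a basic open set consists of the graphs with a given ball of a given radius.

This space is metrizable and compact. Indeed, valencies are bounded, so any sequence has a subsequence whose balls converge to those of a rooted graph $X$. For each radius, all balls of that radius in $X$ are isomorphic, so $X$ is vertex transitive by K\"onig's Lemma.

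Each $\K_n$ is closed, so $\K=\bigcap_n\K_n$ is compact. For $X\in\K$, take $R$ as in Theorem \ref{A}. The graphs which are $R$-locally $X$ form an open neighbourhood of $X$. Finitely many of these neighbourhoods, say those of $X_1,\ldots,X_m$, cover $\K$. By compactness they cover $\K_{n_0}$ for some $n_0$, which gives the first assertion. If a quotient $Y$ of $X_j$ obtained in this way has degree $d$, then so does $X_j$, and Theorem \ref{A} gives $Y\cong X_j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Let $Y$ have degree of growth $d$, with $|B(y,n)|\leq Cn^d$ for all $n\geq1$. Given a symmetrical $q$-extension $(X,\sigma)$, form $X^+$ by joining all pairs of distinct vertices in the same block. Use three colours to distinguish the edges between blocks, the old edges within blocks, and the new edges. Then $X^+$ is vertex transitive and determines $(X,\sigma)$.

The projection $X^+\to Y$ does not increase distances, so balls of radius $n$ in $X^+$ have at most $qCn^d$ vertices. A path of length $n$ in $Y$ can be followed, from any vertex over its start, by a path of length at most $2n$ in $X^+$. So $X^+$ has degree exactly $d$. By Theorem \ref{B} there are finitely many possibilities for it.
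\end{proof}

\begin{remark}\rm
The condition on the degree in the last sentence of Theorem \ref{B} cannot be omitted. The products of a two-way infinite path with finite cycles form an infinite family, and all of them satisfy the growth bound of $\Z^2$.
\end{remark}

\section{Constructions}\label{constructions}

The group $\Lambda$ of Proposition \ref{lattice} may have more orbits than $G$. To prove Theorem \ref{D}, we replace it by the normalizer of one of its subgroups of finite index. We again assume only H0, H1 and H2, and write $\pi:G\to\Gamma$ for the quotient map.

\begin{theorem}\label{dense}
For every finite $F\subseteq X$ there is $L\leq G$ such that $G=LW_{(F)}$ and $L\cap\Lambda$ has finite index in both $L$ and $\Lambda$.
\end{theorem}

We first extend parts (2) and (3) of Lemma \ref{layers} along the series of Lemma \ref{series}.

\begin{lemma}\label{conjugate}
Let $\Lambda_1$ have finite index in $\Lambda$, and let $\theta:\Lambda_1\to G$ be a homomorphism with $\theta(\lambda)\in W_i\lambda$ for all $\lambda$. Then there is $w\in W_i$ with $\theta(\lambda)=w\lambda w^{-1}$ on a subgroup of finite index.
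\end{lemma}

\begin{proof}
We use downward induction on $i$, the case $i=\ell$ being trivial. Let $c(\lambda)$ be the image of $\theta(\lambda)\lambda^{-1}$ in $W_i/W_{i+1}$. By Lemma \ref{layers}(2) there is $a\in W_i$ with $a^{-1}\theta(\lambda)a\in W_{i+1}\lambda$ on a subgroup of finite index. Apply the inductive hypothesis to $\lambda\mapsto a^{-1}\theta(\lambda)a$.
\end{proof}

When $\Lambda\cong\Z^d$, the next statement is a case of the density of periodic points proved in \cite{KS}.

\begin{lemma}\label{periodic}
The elements of $W$ which centralize a subgroup of finite index in $\Lambda$ are dense in $W$.
\end{lemma}

\begin{proof}
These are the periodic elements, and they form a subgroup. We show by downward induction that those in $W_i$ are dense in $W_i$.

Suppose $w\in W_i$ has periodic image in $W_i/W_{i+1}$. Then $w\lambda w^{-1}\in W_{i+1}\lambda$ on a subgroup of finite index. By Lemma \ref{conjugate}, $v^{-1}w$ is periodic for some $v\in W_{i+1}$. So by Lemma \ref{layers}(3) and compactness, the closure of the periodic subgroup of $W_i$ maps onto $W_i/W_{i+1}$. It contains $W_{i+1}$ by induction.
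\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Let $E$ be the group of those $h\in G$ for which $\Lambda\cap h\Lambda h^{-1}$ has finite index in both $\Lambda$ and $h\Lambda h^{-1}$. By Lemma \ref{periodic}, $E\cap W$ is dense in $W$.

\medskip
\emph{Claim 1:} $\pi(E)=\Gamma$.

Let $G_1$ be the normal core of $\Lambda W$ in $G$. Then $\Lambda_1=\Lambda\cap G_1$ is a complement to $W$ in $G_1$, and so is $g\Lambda_1g^{-1}$ for any $g\in G$. The latter is therefore the image of a homomorphism $\theta:\Lambda_1\to G$ with $\theta(\lambda)\in W\lambda$. With $w$ as in Lemma \ref{conjugate}, we have $w^{-1}g\in E$.

\medskip
\emph{Claim 2:} Any finite set $T\subseteq E$ normalizes a subgroup $\Lambda'$ of finite index in $\Lambda$.

Choose a normal subgroup $\Gamma'$ of finite index in $\Gamma$ which lies in $\pi(\Lambda\cap h^{-1}\Lambda h)$ for all $h\in T\cup\{1\}$. Put $\Lambda'=\Lambda\cap\pi^{-1}(\Gamma')$. As $\pi$ is injective on $\Lambda$, each $h\Lambda'h^{-1}$ is a subgroup of $\Lambda$. It has image $\Gamma'$, and so equals $\Lambda'$.

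\medskip
Choose a finite $T\subseteq E$ whose image generates $\Gamma$ and which meets every left coset of $W_{(F)}$ in $W$. Let $L$ be the normalizer in $G$ of the group $\Lambda'$ of Claim 2. Then $G=LW$ and $W=(L\cap W)W_{(F)}$, so $G=LW_{(F)}$.

Since $[L\cap W,\Lambda']\leq W\cap\Lambda'=1$, an element of $L\cap W$ is determined by its effect on representatives of the finitely many $\Lambda'$-orbits on $X$. The $W$-orbits are finite, so $L\cap W$ is finite. Hence $|L:\Lambda'|=|L\cap W|\,|\Gamma:\Gamma'|$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Take $W$ as in Lemma \ref{trofimov}. Let $F$ be the union of the balls of radius $r$ about representatives $x_1,\ldots,x_s$ of the $G$-orbits, and apply Theorem \ref{dense}. As $\Lambda$ embeds in $\Gamma$, the group $L$ is finitely generated and virtually nilpotent. Like $\Lambda$, it has finite stabilizers.

Since $G=LW_{(F)}$, any vertex $x$ is $hx_j$ for some $h\in L$ and some $j$. Given $g\in G$, the element $gh$ agrees on $F$ with some $h'\in L$. Then $g$ agrees with $h'h^{-1}$ on $B(x,r)$.
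\end{proof}

\begin{corollary}
If $X$ is vertex transitive and has polynomial growth, then for every $r\geq1$ there is a finite vertex transitive graph which is $r$-locally $X$.
\end{corollary}

\begin{proof}
Take $L$ as in Theorem \ref{D} with $G=\Aut(X)$. Only finitely many non-identity elements of $L$ move a given vertex a distance at most $2r+1$. By (a), some normal subgroup $\Delta$ of finite index contains none of them. By normality and transitivity the same holds at every vertex. So $X/\Delta$ is $r$-locally $X$, and the finite group $L/\Delta$ is transitive on it.
\end{proof}

\begin{remark}\rm
Conditions H1 and H2 alone do not give Proposition \ref{lattice}. Consider $\Z\times\Z\times\Z_p$, where $\Z_p$ denotes the $p$-adic integers, with multiplication
\[(a,b,z)(a',b',z')=(a+a',\,b+b',\,z+z'+ab').\]
This has a compact open normal subgroup $\Z_p$ with quotient $\Z^2$. Two elements with independent images have a commutator of infinite order in $\Z_p$, so there is no discrete cocompact subgroup. The faithful action on a graph, used in Lemma \ref{series}, is what excludes such examples.
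\end{remark}

\end{document}
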